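\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\DeclareMathOperator{\conv}{conv}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Coarsest regular subdivisions of hypersimplices]{Beyond multi-splits: the number of coarsest\\ regular subdivisions of hypersimplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schr\"oter described the multi-splits of the hypersimplex $\Delta(d,n)$, a family of fewer than $d^n$ facets of its secondary polytope.
We prove that the number of all facets is $d^{(1+o(1))\,n\binom nd}$, uniformly for $2\le d\le n/2$, and that the same formula counts the vertices.
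The lower bound comes from explicit lifting functions.
We obtain the corresponding formulae for products of two large simplices and for the facets in the image of the tropical Stiefel map.
We also extend the description by nested matroids to matroid subdivisions of all connected matroid polytopes.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Heights on the vertices of a polytope induce a \emph{regular subdivision}.
By a theorem of Gel'fand, Kapranov and Zelevinsky \cite{GKZ}, these subdivisions are the faces of another polytope, the \emph{secondary polytope}.
Its vertices are the regular triangulations, and its facets are the coarsest among the non-trivial regular subdivisions.
We refer to \cite{DRS} for background.

We consider the \emph{hypersimplex} $\Delta(d,n)$, whose vertices are the characteristic vectors $e_S$ of the $d$-subsets $S$ of $[n]$, and its vertex figures, which are products of two simplices.
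Their subdivisions encode finite metric spaces, tropical linear spaces and tropical point configurations.
The simplest facets of their secondary polytopes are the splits of Herrmann and Joswig \cite{HJ} and the multi-splits of Herrmann \cite{Her}.
Schr\"oter \cite{Sch} described the multi-splits of $\Delta(d,n)$ through nested matroids and the tropical Stiefel map.
He enumerated them, and he computed further lower bounds on the number of facets for $n\le 10$.
His multi-splits reappear as blades in the work of Early \cite{Ear}.
Together with the trivial subdivision they are counted by an Eulerian number, see \cite{Kim}, so there are fewer than $d^n$ of them.

Further facets are known.
Joswig and Schr\"oter \cite{JS} obtained coarsest matroid subdivisions from split matroids, and Casabella, Joswig and Kastner \cite{CJK} found two infinite families that are not matroidal.
For $d=2$ there are the extreme rays of the metric cone studied by Avis \cite{Avi}.
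All lower bounds known to us have logarithm $O(\binom nd)$, and by a result of Pendavingh \cite{Pen} matroid subdivisions cannot give more.
For products of simplices, Santos \cite{San} bounded the number of regular subdivisions, and Allamigeon, Chen, Gaubert and Goaoc \cite{ACGG} recently estimated the number of regular triangulations.
A lower bound on the vertices of a polytope does not give a comparable one on its facets.
Indeed, far fewer facets than vertices are expected in \cite{Sch} and observed in the computations of \cite{CJK}.

We prove three results.
In Section~\ref{sec:nested} we extend Schr\"oter's description by nested matroids from the hypersimplex to all connected matroid polytopes (Theorem~\ref{thm:nested}).
Here we assume that the subdivision is matroidal, but we need no common cell.

The main result is Theorem~\ref{thm:main}, which is proved in Sections~\ref{sec:counting} to~\ref{sec:fixed}.
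For $n\to\infty$, uniformly in $2\le d\le n/2$, the secondary polytope of $\Delta(d,n)$ satisfies
\[
 \log\#\{\text{facets}\}\ =\ (1+o(1))\binom nd\, n\log d\ =\ (1+o(1))\log\#\{\text{vertices}\}\enspace.
\]
Thus on the logarithmic scale facets are as numerous as vertices, and our lower bound is optimal, including its constant.

The third result is the formula $(1+o(1))\,rs\log\binom{r+s}{r}$ for the logarithm of the number of facets in the case of $\Delta_{r-1}\times\Delta_{s-1}$ with $r,s\to\infty$ (Theorem~\ref{thm:product}).
In Section~\ref{sec:stiefel} we use it to count the coarsest regular subdivisions in the Stiefel image.

None of the proofs uses the statement of \cite{Sch} that every multi-split of a hypersimplex is matroidal. Remark~\ref{rem:gap} explains why we avoid it.

\section{Multi-splits of matroid polytopes}\label{sec:nested}
\noindent
A \emph{$k$-split} is a subdivision whose complex of interior cells is dual to a $(k-1)$-simplex.
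It is regular \cite[Theorem 4.9]{Her}, and any two of its $k$ maximal cells share a facet.
We write $x(S)=\sum_{i\in S}x_i$.

The \emph{Stiefel map} at a vertex $e_I$ extends a lifting of the vertex figure $\Delta_{d-1}\times\Delta_{n-d-1}$ to $\Delta(d,n)$.
We only need its effect on cells.

\begin{proposition}[{\cite[Theorem 7]{HJS}, \cite{Rin}, \cite{FR}}]\label{prop:stiefel}
The extended lifting induces a matroid subdivision.
Its maximal cells are the intersections of $\Delta(d,n)$ with the cones with apex $e_I$ over the maximal cells in the vertex figure.
\end{proposition}

Let $C_1,\dots,C_k$ be an ordered partition of $[n]$, and let $0<r_a<\#C_a$ be integers with sum $d$.
The function
\begin{equation}\label{eq:nested}
 x\ \mapsto\ \max_{0\le h<k}\ \sum_{a\le h}\bigl(x(C_a)-r_a\bigr)
\end{equation}
induces the $k$-split of $\Delta(d,n)$ described in \cite{Sch}, which we call \emph{nested}.
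One maximal cell is the nested matroid polytope given by $x(C_1\cup\dots\cup C_h)\le r_1+\dots+r_h$, and the others arise by cyclic shifts.
By Proposition~\ref{prop:stiefel} it lies in the Stiefel image at each vertex of its common cell.

\begin{theorem}\label{thm:nested}
Let $P$ be the polytope of a connected matroid of rank $d$ on $[n]$.
Let $\Sigma$ be a regular matroid subdivision of $P$ with $k\ge2$ maximal cells, any two of which share a facet.
Then $\Sigma$ is the restriction to $P$ of a nested $k$-split of $\Delta(d,n)$.
\end{theorem}
\begin{proof}
We have $\dim P=n-1$.
Let $\max(f_0,\dots,f_{k-1})$ be the convex function that induces $\Sigma$, where the $f_i$ are affine on $\{x([n])=d\}$ and $f_0=0$.
No three gradients are collinear.
Otherwise some $f_j-\theta f_i-(1-\theta)f_\ell$ with $0<\theta<1$ is constant.
It is positive inside the $j$-th cell, and so the $i$-th and the $\ell$-th cell would be disjoint.

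Each facet of a matroid polytope lies in a hyperplane $x(S)=s$ with $s\in\ZZ$; see \cite{Edm}.
Hence $f_i=\alpha_i(x(S_i)-s_i)$ for $i\ge1$, with $\alpha_i>0$ and $\emptyset\ne S_i\ne[n]$.
For the same reason $\alpha_ie_{S_i}-\alpha_je_{S_j}$ has exactly two different entries if $i\neq j$.
The sets $S_i$ and $S_j$ are neither equal nor complementary, so at least three of their four Venn regions are non-empty.
The entries on these regions are $\alpha_i$, $-\alpha_j$, $\alpha_i-\alpha_j$ and $0$, and the last two lie strictly between the first two.
Therefore one of the sets contains the other, and $\alpha_i=\alpha_j$.

Relabel so that $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k=[n]$, with $s_0=0$ and $s_k=d$.
Then the convex function is a positive multiple of \eqref{eq:nested} for $C_a=S_a-S_{a-1}$ and $r_a=s_a-s_{a-1}$.
The hyperplane $x(C_a)=r_a$ contains the common facet of the cells $a-1$ and $a$ modulo $k$.
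So it meets the interior of $P$, which gives $0<r_a<\#C_a$.
\end{proof}

In particular, this describes all matroidal multi-splits of $P$.
The word ``matroidal'' cannot be dropped.

\begin{example}
Take the rank three matroid on $[6]$ whose bases arise from $\{2,4,6\}$ by exchanges along a matching of the path $1,2,\dots,6$.
With one coordinate for each edge of the path, its polytope is $\{y\in\RR^5_{\ge0}\mid y_i+y_{i+1}\le1\}$.
The hyperplane $y_2=y_4$ crosses no edge of this polytope.
In both halves the origin is a simple vertex, and we cut it off by the hyperplane through its neighbours.
This shows that $\max(-y_2,-y_4,1-\sum y_i)$ creates no new vertex.
It induces a $3$-split with the interior common cell $\conv(e_1,e_3,e_5,e_2+e_4)$.
One wall spans the hyperplane $y_1+y_3+y_4+y_5=1$, which crosses the edge from $e_2$ to $e_1+e_3$.
No hyperplane $x(S)=s$ with $s\in\ZZ$ crosses an edge of a matroid polytope, so this $3$-split is not the restriction of a nested one.
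\end{example}

\begin{remark}\label{rem:gap}
In the arXiv version of \cite{Sch}, the proof that all multi-splits of $\Delta(d,n)$ are matroidal uses the configuration $\mathcal Q_I$ obtained by projecting the other vertices into the vertex figure of $e_I$.
A lemma there asserts that its non-integral points are negligible in every multi-split of $\mathcal Q_I$.
This fails as stated.
Let $q$ be the centre of a square face of $\Delta_2\times\Delta_2$.
Four facets miss $q$.
The pyramids over them with apex $q$ meet in an interior edge and form a $4$-split of $\mathcal Q_I$ in which $q$ is a vertex.
This $4$-split does not extend to $\Delta(3,6)$, so it does not contradict the theorem itself.
However, we have no proof of that theorem which avoids the lemma.
\end{remark}

\section{Counting faces of secondary polytopes}\label{sec:counting}
\noindent
From now on $\cA\subseteq\binom{[n]}d$ is the vertex set of a hypersimplex or of a product of two simplices.
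In the second case $d=2$, the ground set consists of \emph{rows} and \emph{columns}, and $\cA$ consists of the pairs with one of each.
The upper bound is a count of lattice points, as are the upper bounds in \cite{ACGG}.

\begin{lemma}\label{lem:upper}
If $\#\cA=N$ and $\conv\cA$ has normalized volume $V$, then the secondary polytope has at most $N(NV+1)^N$ non-empty faces.
\end{lemma}
\begin{proof}
Its vertices are GKZ-vectors, which lie in $\{0,\dots,V\}^N$.
A face of dimension $j<N$ contains the barycentre of $j+1$ of its vertices in its relative interior.
So it is determined by $j$ and the sum of these vertices.
\end{proof}

A vector $u\in\RR^n$ \emph{supports} a lifting $\lambda\in\RR^\cA$ if the \emph{slack} $\lambda(S)-u(S)$ is non-negative for all $S\in\cA$.
The sets of slack zero are \emph{tight}, and they form a cell.
A \emph{dependency} is a formal sum $\delta=\sum\delta_S[S]$ with $\sum\delta_Se_S=0$, and we put $\lambda(\delta)=\sum\delta_S\lambda(S)$.
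Let $D(\lambda)$ be the linear span of the dependencies that are supported in a single cell of $\lambda$.
Every $\mu$ in the closed secondary cone of $\lambda$ is linear on these cells, and hence vanishes on $D(\lambda)$.

It is a familiar idea to produce many combinatorial types by placing each new point at one of many thresholds; see \cite{PPS}.
To produce facets, we force all thresholds to be multiples of one common unit.

\begin{lemma}\label{lem:lower}
Let $X$ be a finite set.
Let $\kappa$ and $\delta_v$ be dependencies and $\Theta_v\subset\ZZ$ finite non-empty sets, for $v\in X$.
Suppose that $c\mapsto\lambda_c$ is an affine map from $\prod_v\conv\Theta_v$ to $\RR^\cA$ such that
\[
 \lambda_c(\kappa)=1,\qquad \lambda_c(\delta_v)=c_v,\qquad\text{and}\qquad \delta_v-c_v\kappa\in D(\lambda_c)\ \text{ whenever } c_v\in\Theta_v\enspace.
\]
Then the secondary polytope has at least $\prod_v\#\Theta_v$ facets and at least $\prod_v(\#\Theta_v/2)$ vertices.
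\end{lemma}
\begin{proof}
Let $c\in\prod_v\Theta_v$.
Modulo linear functions, $\lambda_c$ is a non-negative combination of the rays of its closed secondary cone.
One of these rays $\mu$ has $\mu(\kappa)\ne0$.
Then $c_v=\mu(\delta_v)/\mu(\kappa)$ for all $v$, so this ray determines $c$.
Rays of the secondary fan correspond to facets.

For the vertices keep every second element of each $\Theta_v$, starting with the smallest.
Suppose that $c$ and $c'$ have only such entries, that $c_v\ne c'_v$, and that $\lambda_c$ and $\lambda_{c'}$ lie in one closed maximal cone.
The open segment between $c$ and $c'$ contains a point $c''$ with $c''_v\in\Theta_v$.
The smallest face of the cone that contains $\lambda_{c''}$ also contains $\lambda_c$.
Thus $\lambda_c$ vanishes on $\delta_v-c_v''\kappa$, which means $c_v=c''_v$, a contradiction.
\end{proof}

Below, $\equiv$ between formal sums denotes congruence modulo $D(\lambda_c)$.

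\section{Hypersimplices of large rank}\label{sec:large}
\noindent
In this section $d$ is large and $n\ge2d$. All asymptotic notation refers to $d\to\infty$ and is uniform in $n$.
We will lift a small set of vertices so that its cells represent all numbers with almost $n$ digits in a base $K=d^{1-o(1)}$.
Almost every other vertex is then tied to one of its neighbours by such a number.
A few of these ties express the rule for carrying, and this provides the common unit.

Put
\begin{gather*}
 t=\Bigl\lceil \frac{2\log n}{\log(n/d)}\Bigr\rceil,\qquad q=\lceil\log^2d\,\rceil,\qquad m=\lfloor d/q\rfloor,\qquad K=\lfloor d/q^4\rfloor,\\
 b=\lfloor(1-2/q)\,n/m\rfloor-3t-2,\qquad \rho=5(K+1)(b+1)\enspace.
\end{gather*}
If $d\le\sqrt n$, then $t\le4$, and otherwise $t=O(\log d)$.
So $t=o(q)$.
As $n/m\ge2q$, we get $b=(1-o(1))n/m$ and $\rho t\le n/q$.

Choose pairwise disjoint $t$-sets $R_1,\dots,R_\rho$ and \emph{blocks} $E_1,\dots,E_m$ in $[n]$.
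The block $E_a$ is the disjoint union of $b$ \emph{single} elements $x_{a,1},\dots,x_{a,b}$, a $t$-set $Q_a$, and two $(t+1)$-sets $F_a$ and $L_a$.
Define
\[
 S_{a,0}=F_a,\qquad S_{a,i}=Q_a+x_{a,i}\ \ (1\le i\le b),\qquad S_{a,b+1}=L_a\enspace.
\]
In the last $m'=\lfloor(d-2t-m(t+1))/(b+t)\rfloor$ blocks replace these sets by their complements in $E_a$, which increases their size by $b+t$.
Put $\varepsilon_a=-1$ for those blocks and $\varepsilon_a=1$ for the others.
We have $0\le m'\le(1/2+o(1))m$, so $\varepsilon_1=\varepsilon_2=1$.

At least $n/q$ elements remain, and $b=o(n/q)$.
Hence we can partition them into $Y$, $Y'$ and $Y''$ with
\[
 \#Y=d-t-m(t+1)-m'(b+t)\in[t,b+2t),\qquad \#Y'=\#Y+t+1,\qquad\#Y''\ge t\enspace.
\]
We call $Q_a,F_a,L_a,R_j,Y,Y',Y''$ \emph{bundles}.
The \emph{base vertices} are the $d$-sets
\begin{gather*}
 C(j;i_1,\dots,i_m)=Y\cup R_j\cup\bigcup_aS_{a,i_a},\\
 W_0=Y'\cup Q_1\cup F_2\cup\bigcup_{a\ge3}S_{a,0},\qquad W_1=Y'\cup F_1\cup Q_2\cup\bigcup_{a\ge3}S_{a,b+1}\enspace.
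\end{gather*}

A \emph{step} is a pair $(a,i)$ with $1\le i\le b+1$.
Number the $p=(m-2)(b+1)$ steps with $a\ge3$ by $\nu=0,\dots,p-1$, such that consecutive numbers belong to different blocks.
Step $\nu$ has the \emph{weight} $K^{\nu-1}$, and the steps of the first two blocks have weight $1$.
Let $\Lambda$ be a large number.
Cut $[\rho]$ into $b+1$ consecutive intervals of length $5(K+1)$.
For a step $(a,i)$ of weight $\omega$, fix a weakly decreasing function $h_{a,i}:[\rho]\to\RR$ that takes, on the $i$-th interval, all the values
\[
 \Lambda\sigma+k\omega\qquad\text{with }\sigma\in\{-2,\dots,2\}\text{ and }k\in\{0,\dots,K\}\enspace.
\]
We lift the base vertices by
\[
 \lambda\bigl(C(j;i_1,\dots,i_m)\bigr)=\sum_a\sum_{i\le i_a}h_{a,i}(j),\qquad\lambda(W_0)=\lambda(W_1)=0\enspace.
\]

\begin{lemma}\label{lem:base}
For each $a$ let $j_{a,1}\le\dots\le j_{a,b+1}$ be elements of $[\rho]$, and let $j_{a,0}=-\infty$ and $j_{a,b+2}=\infty$.
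Put $z_{a,i}=h_{a,i}(j_{a,i})$ and $T=\sum_{a\ge3}\sum_iz_{a,i}$.
Then some $u$ supports $\lambda$ on the base vertices and satisfies
\[
 u(x_{a,i})=\varepsilon_a(z_{a,1}+\dots+z_{a,i})\ \text{ for }a\ne2,\qquad u(x_{2,i})=z_{2,1}+\dots+z_{2,i}+T\enspace.
\]
It is tight at $W_0$, at $W_1$, and at every $C(j;i_1,\dots,i_m)$ with $j_{a,i_a}\le j\le j_{a,i_a+1}$ for all $a$.
\end{lemma}
\begin{proof}
We may prescribe the sum of $u$ on each bundle.
Take $u(Y)=u(Q_a)=0$, $u(F_2)=T$, $u(F_a)=0$ for $a\neq 2$, and $u(L_a)=u(F_a)+\varepsilon_a\sum_iz_{a,i}$.
Then $u(S_{a,i})-u(S_{a,i-1})=z_{a,i}$ for every step.
Up to a term that depends only on $j$, the slack of $C(j;i_1,\dots,i_m)$ is
\[
 \sum_a\sum_{i\le i_a}\bigl(h_{a,i}(j)-h_{a,i}(j_{a,i})\bigr)\enspace.
\]
A summand is non-positive if $j_{a,i}\le j$ and non-negative if $j_{a,i}\ge j$.
So for fixed $j$ the listed vertices minimize the slack, and we choose $u(R_j)$ to make the minimum zero.
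Finally $u(W_1)-u(W_0)=-u(F_2)+T=0$, and we choose $u(Y')$ to make both vanish.
\end{proof}

A $d$-set is \emph{good} if it meets some bundle but contains none.
Base vertices are not good.
The \emph{trace} of a set is its intersection with the union of the bundles.
Let $X$ consist of the good sets $v$ that contain some $x_{1,i}$ and omit some $x_{2,i'}$.
Fix such $i=i(v)$ and $i'=i'(v)$, and let $v^+=v-x_{1,i}+x_{2,i'}$, which is again good.

A random $d$-set contains a bundle with probability at most $n(d/n)^t\le1/n$.
It misses all bundles with probability at most $e^{-d/q}$, misses all $x_{1,i}$ with probability at most $e^{-db/n}$, and contains all $x_{2,i}$ with probability at most $2^{-b}$.
Hence
\begin{equation}\label{eq:X}
 \#X=(1-o(1))\tbinom nd\enspace.
\end{equation}

Let $\pi(S)$ be the orthogonal projection of $e_S$ onto the space of vectors that vanish on the single elements and sum to zero on each bundle.
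It is zero for base vertices.
For good $S$ the positive coordinates of $\pi(S)$ form the trace of $S$.
So $\pi(S)\ne0$, and two good sets give the same direction only if they have the same trace.

For $c\in[0,K^p]^X$ define $\mu_c$ on good sets by
\[
 \mu_c(v)=\mu_c(v^+)-c_v\ \text{ for }v\in X,\qquad \mu_c(S)=0\ \text{ for }S\notin X\enspace.
\]
The recursion terminates, since $v^+$ has more elements in $E_2$ than $v$.
Extend $\lambda$ to a lifting $\lambda_c$ by $\lambda_c(S)=\Lambda'\|\pi(S)\|+\mu_c(S)$ on good sets, and by $\Lambda''$ on all remaining $d$-sets.
The constants $\Lambda$, $\Lambda'$, $\Lambda''$ are chosen in this order, each sufficiently large and independent of $c$.

For each $j$, all vertices $C(j;\dots)$ lie in one cell of $\lambda_c$.
To see this apply Lemma~\ref{lem:base} with all $j_{a,i}=j$; the non-base vertices have positive slack as $\Lambda'$ and $\Lambda''$ are large.
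Consequently, modulo $D(\lambda_c)$ the difference
\[
 [C(j;\dots,i,\dots)]-[C(j;\dots,i-1,\dots)],
\]
in which the $a$-th position changes, does not depend on the other positions.
Set those to zero, and write $\eta_{a,i}(\sigma,k)$ for this difference when $j$ is the point of the $i$-th interval with $h_{a,i}(j)=\Lambda\sigma+k\omega$.

For $v\in X$ let $U_v$ be the function on single elements that is $1$ on $v\cap v^+$, is $0$ on the two exchanged elements, and is $-1$ elsewhere.
With the convention $U_v(x_{a,0})=U_v(x_{a,b+1})=0$ put
\[
 \sigma_{a,i}(v)=\varepsilon_a\bigl(U_v(x_{a,i})-U_v(x_{a,i-1})\bigr)\enspace.
\]
We write $\eta_\nu$ and $\sigma_\nu$ for the step with number $\nu$.
For digits $\mathbf k\in\{0,\dots,K\}^p$ put $T(\mathbf k)=\sum_\nu k_\nu K^{\nu-1}$ and
\begin{multline*}
 \delta(v,\mathbf k)=[v^+]-[v]+[W_1]-[W_0]+\sum_{i\le i(v)}\eta_{1,i}(\sigma_{1,i}(v),0)\\
 -\sum_{i\le i'(v)}\eta_{2,i}(\sigma_{2,i}(v),0)-\sum_\nu\eta_\nu(\sigma_\nu(v),k_\nu)\enspace.
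\end{multline*}

\begin{lemma}\label{lem:tie}
The sum $\delta(v,\mathbf k)$ is a dependency with $\lambda_c(\delta(v,\mathbf k))=c_v-T(\mathbf k)$.
If $c_v=T(\mathbf k)$, then it lies in $D(\lambda_c)$.
\end{lemma}
\begin{proof}
The sum $\eta_{a,i}$ maps to $e_{S_{a,i}}-e_{S_{a,i-1}}$, and by telescoping $\delta(v,\mathbf k)$ maps to zero.
The coefficients of $\Lambda$ in its value telescope to zero as well, because $U_v$ vanishes at both ends of each block and at the exchanged elements.
This gives the first claim.

Let $c_v=T(\mathbf k)$.
Apply Lemma~\ref{lem:base} with $j_{a,i}$ in the $i$-th interval, chosen such that $z_{a,i}=\Lambda\sigma_{a,i}(v)$ for $a\le2$ and $z_\nu=\Lambda\sigma_\nu(v)+k_\nu K^{\nu-1}$.
Then $u(v^+)-u(v)=T(\mathbf k)$, and on single elements $u-\Lambda U_v$ is bounded independently of $\Lambda$.
Add $\theta\,\pi(v)/\|\pi(v)\|$ to $u$, with $\theta$ chosen to make $v$ tight.
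This does not affect the base vertices, and $\theta-\Lambda'$ is bounded independently of $\Lambda'$.

Let $S$ be good.
If its trace differs from that of $v$, then its slack is
\[
 \Lambda'\bigl(\|\pi(S)\|-\langle\pi(S),\pi(v)\rangle/\|\pi(v)\|\bigr)
\]
up to a term bounded independently of $\Lambda'$, and hence positive.
If the traces agree, then the slack is $\Lambda(U_v(v)-U_v(S))$ up to a term bounded independently of $\Lambda$ and $\Lambda'$.
In this case $S$ and $v$ have equally many single elements, so the slack is positive unless $S\in\{v,v^+\}$.
The slack of $v^+$ is $c_v-T(\mathbf k)=0$.
As $\Lambda''$ is large, $u$ supports $\lambda_c$.

The resulting cell contains $v$, $v^+$, $W_0$ and $W_1$.
For each step $(a,i)$ it also contains two vertices $C(j_{a,i};\dots)$ that differ only in the $a$-th position, which is $i-1$ and $i$.
Their difference is congruent to the corresponding $\eta_{a,i}$.
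So $\delta(v,\mathbf k)$ is congruent to a dependency in this cell.
\end{proof}

\begin{proposition}\label{prop:large}
For $d\to\infty$ and $n\ge2d$, the numbers of facets and of vertices of the secondary polytope of $\Delta(d,n)$ have logarithm at least $(1-o(1))\binom nd\,n\log d$.
\end{proposition}
\begin{proof}
Call $\sigma$ \emph{possible} for $\nu$ if $\sigma=\sigma_\nu(v)$ for some $v\in X$.
Consider all tuples $(\nu,\sigma,\sigma',k)$ with $0\le\nu\le p-2$ and $0\le k<K$, where $\sigma$ is possible for $\nu$ and $\sigma'$ is possible for $\nu+1$.
There are at most $25n^2$ of them.

We assign to each tuple its own $v\in X$ with $\sigma_\nu(v)=\sigma$ and $\sigma_{\nu+1}(v)=\sigma'$.
To meet these conditions it suffices to prescribe $v$ on at most four single elements, and there is no conflict because the two steps lie in different blocks.
Add $x_{1,1}$ and one element of a bundle.
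Between $d-6$ and $d-2$ elements are still to be chosen, and we take them freely among the $(1-o(1))n$ other single elements of $E_3,\dots,E_m$.
This leaves more than $25n^2$ candidates, so the assignment exists.

For the assigned $v$ fix $c_v=(k+1)K^\nu$.
This number equals $T(\mathbf k)$ both for $(k_\nu,k_{\nu+1})=(K,k)$ and for $(k_\nu,k_{\nu+1})=(0,k+1)$, all other digits being zero.
Subtracting the two dependencies of Lemma~\ref{lem:tie} gives
\begin{equation}\label{eq:carry}
 \eta_{\nu+1}(\sigma',k+1)-\eta_{\nu+1}(\sigma',k)\ \equiv\ \eta_\nu(\sigma,K)-\eta_\nu(\sigma,0)\enspace,
\end{equation}
whatever the other entries of $c$ are.

Let $\kappa=\eta_0(\sigma,K)-\eta_0(\sigma,0)$ for one $\sigma$ that is possible for $0$.
This is a dependency with $\lambda_c(\kappa)=1$.
By induction on $\nu$, the left side of \eqref{eq:carry} is congruent to $K^\nu\kappa$.
Therefore $\delta(v,\mathbf k)\equiv\delta(v,\mathbf0)-T(\mathbf k)\kappa$ for all $v\in X$ and all $\mathbf k$ with $k_0=0$.
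So Lemma~\ref{lem:lower} applies to the unassigned elements of $X$, with $\delta_v=\delta(v,\mathbf 0)$ and $\Theta_v=\{0,\dots,K^{p-1}-1\}$.
The claim follows from \eqref{eq:X}, as $p=(1-o(1))n$ and $\log K=(1-o(1))\log d$.
\end{proof}

\section{Fixed rank and products of simplices}\label{sec:fixed}
\noindent
For fixed $d$ we cannot spare any rank for bundles.
On the other hand a vertex now meets only few blocks, and we can bypass them.
We treat two cases at once:
\begin{itemize}
\item[(H)] the hypersimplex $\Delta(d,n)$, where $d\ge2$ is fixed and $n\to\infty$;
\item[(P)] the product $\Delta_{r-1}\times\Delta_{s-1}$ with $r$ rows and $s\ge r$ columns, where $d=2$ and $r\to\infty$.
\end{itemize}
The notation of Section~\ref{sec:large} is no longer in force.
We fix a large integer $w$, on which implicit constants may depend.

A \emph{block} now consists of $d$ disjoint \emph{chains} $x_{a,0},\dots,x_{a,\ell_a}$ of elements, for $a\in[d]$.
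Its vertices are the sets $I=\{x_{1,i_1},\dots,x_{d,i_d}\}$.
The step $(a,i)$, with $1\le i\le\ell_a$, is \emph{taken} in $I$ if $i\le i_a$.
A \emph{box} is a pair of steps $\alpha=(a,i)$ and $\alpha'=(a',i')$ with $a<a'$, and each box will get a positive weight.
The height $\lambda(I)$ is the total weight of the boxes for which $\alpha$ is taken and $\alpha'$ is not.

A \emph{shuffle} $\tau$ is an order of all steps that respects each chain.
It gives a path of vertices from the bottom vertex to the top vertex, both of height zero.
Let $I_\alpha^-$ and $I_\alpha^+$ be the vertices on this path just before and after $\alpha$, and put $z(\alpha)=\lambda(I_\alpha^+)-\lambda(I_\alpha^-)$.
Then
\begin{equation}\label{eq:shuffle}
 \lambda(I)\ \ge\sum_{\alpha\text{ taken in }I}z(\alpha),\qquad\text{with equality on the path.}
\end{equation}
Indeed, a box of weight $\omega$ contributes $\omega$ to $z(\alpha)$ and $-\omega$ to $z(\alpha')$ if $\alpha$ precedes $\alpha'$, and nothing otherwise.
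So the inequality holds box by box.
Define
\[
 \Phi(\tau)=\sum_{\alpha=(a,i)}(d-a)\bigl([I_\alpha^+]-[I_\alpha^-]\bigr)\enspace.
\]
This sum maps to $\sum_a(d-a)(e_{x_{a,\ell_a}}-e_{x_{a,0}})$, independently of $\tau$.
Its value $T(\tau)=\lambda(\Phi(\tau))$ is the sum of $(a'-a)\omega$ over the boxes in which $\alpha$ precedes $\alpha'$.
Suppose that in such a box $\alpha'$ follows $\alpha$ immediately, and that swapping them turns $\tau$ into $\tau'$.
We call the dependency $\Phi(\tau)-\Phi(\tau')$ a \emph{flip}.
It has value $(a'-a)\omega$, and it depends only on the square in which the two paths differ.

We use $M_0$ \emph{main blocks}, where
\begin{align*}
 \text{(H)}\quad&M_0=\lfloor n/(d(w+3d))\rfloor,&&\ell_1=\dots=\ell_d=w,\\
 \text{(P)}\quad&M_0=\lfloor r/(w+6)\rfloor,&&\ell_1=w,\quad\ell_2=w'=\lfloor ws/r\rfloor\enspace.
\end{align*}
If they have $B$ boxes in total, we give these boxes the weights $d^0,\dots,d^{B-1}$.
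The values of their flips lie in $Z=\{jd^i\mid 1\le j<d,\ 0\le i<B\}$.
Each $z\in Z$ other than $1$ has a decomposition $z=z'+z''$ with $z',z''\in Z$, and we fix one.
We add three \emph{storage blocks} with $\ell_1\ell_2\ge\#Z$ and $\ell_a=0$ for $a\ge3$.
In each of them every element of $Z$ occurs as the weight of a box.
Number all blocks by $\beta=1,\dots,M$.

Next we connect the blocks.
Take new elements $y_{\beta,a}$ for $0\le\beta\le M$ and $a\in[d]$.
A \emph{wire} between elements $y$ and $y'$ consists of a new $(d-1)$-set $P$ and the two vertices $P+y$ and $P+y'$, both of height zero.
For each block $\beta$ and each $a$ we install three wires: an \emph{entry} from $y_{\beta-1,a}$ to the element $x_{a,0}$ of the block, an \emph{exit} from $x_{a,\ell_a}$ to $y_{\beta,a}$, and a \emph{bypass} from $y_{\beta-1,a}$ to $y_{\beta,a}$.
In case (P) the elements $x_{1,i}$ and $y_{\beta,1}$ are rows, the elements $x_{2,i}$ and $y_{\beta,2}$ are columns, and the new element of a wire is on the side opposite to its ends.

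Finally we define \emph{fixed vertices} of height zero, and for each element $x$ of a main block a \emph{connector} $G(x)\ni x$ of large height $\Lambda$.

In case (P) the only fixed vertex is $\{y_{0,1},y_{0,2}\}$.
We put $G(x)=\{x,y_{0,2}\}$ for a row and $G(x)=\{y_{M,1},x\}$ for a column.

In case (H) take a new element $o$, and let all $d$-subsets of $\{o,y_{0,1},\dots,y_{0,d}\}$ be fixed vertices.
They span the unit vectors of these $d+1$ elements.
For $d=2$ put $G(x)=\{x,y_{M,1}\}$.
For $d\ge3$, to \emph{combine} two elements $y,y'$ means to create a new element $y''$ and the fixed vertex $\{y,y',y'',y_{0,4},\dots,y_{0,d}\}$.
Then $e_{y''}=-e_y-e_{y'}$ modulo the span of the fixed vertices.
Combining with $y_{M,a}$ and then with $o$ thus adds $e_{y_{M,a}}$.
Starting from $o$, we reach in $O(d^2)$ steps an element $y^*$ with $e_{y^*}=\sum_a(d-a)e_{y_{M,a}}$ modulo that span.
Put $G(x)=\{x,y^*,y_{0,3},\dots,y_{0,d}\}$.

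There is room for all of this.
In case (H) a main block with its wires and its elements $y_{\beta,a}$ uses $d(w+3d-1)$ elements, so a constant fraction of $[n]$ is left.
The rest of the construction needs $O(\sqrt n)$ elements, since $B=O(n)$.
In case (P) a main block uses $w+5$ rows and $w'+5$ columns, so at least a fraction $1/(w+6)$ of both is left.
As $B\le ws$, the storage blocks can have $\ell_1=\lceil\sqrt{wr}\,\rceil=o(r)$ and $\ell_2=\lceil s\sqrt{w/r}\,\rceil=o(s)$.

Let $X$ consist of the $v\in\cA$ whose elements lie in $d$ different main blocks.
Put $\gamma=d$ in case (H) and $\gamma=1$ in case (P).
Modulo the span of the fixed vertices, each $v\in X$ satisfies
\begin{equation}\label{eq:output}
 \sum_{x\in v}e_{G(x)}-e_v\ =\ \gamma\sum_a(d-a)(e_{y_{M,a}}-e_{y_{0,a}})\enspace.
\end{equation}
Define $\lambda_c(v)=d\Lambda-\gamma c_v$ for $v\in X$, and give all remaining vertices a height much larger than $\Lambda$.
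Here $c$ ranges over a bounded set that is fixed before $\Lambda$.

The blocks that $v$ misses are \emph{active} for $v$.
The entries and exits of the active blocks and the bypasses of the other blocks are \emph{used}.
A \emph{state} $\tau$ of $v$ is a choice of a shuffle $\tau_\beta$ in each active block, and $T(\tau)=\sum_\beta T(\tau_\beta)$.
Expand the right side of \eqref{eq:output} along the used wires and the active blocks.
This gives a dependency
\[
 \delta(v,\tau)=\zeta_v-\sum_{\beta\text{ active}}\Phi(\tau_\beta)\enspace.
\]
Here $\zeta_v$ is $\frac1\gamma\bigl(\sum_{x\in v}[G(x)]-[v]\bigr)$ plus a combination of fixed vertices and vertices of used wires, and it does not depend on $\tau$.
In particular $\lambda_c(\delta(v,\tau))=c_v-T(\tau)$.

\begin{lemma}\label{lem:state}
If $c_v=T(\tau)$, then $\delta(v,\tau)\in D(\lambda_c)$.
\end{lemma}
\begin{proof}
We construct a supporting vector $u$.
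Start with $u(y_{0,a})=0$, and $u(o)=0$ in case (H).
Give the two ends of each used wire the same value, and let $u$ increase by $z(\alpha)$ along each step $\alpha$ of an active block.
The numbers $z(\alpha)$ of a block sum to zero, so $\sum_au(y_{\beta,a})=0$ for all $\beta$.
By \eqref{eq:shuffle}, the vertices of the active blocks have non-negative slack and their paths are tight.
Choose $u$ on the new elements of the used wires and of the fixed vertices so that these vertices are tight.
None of these values depends on $\Lambda$.

For $x\in v$ choose $u(x)$ so that $G(x)$ is tight; then $u(x)-\Lambda$ does not depend on $\Lambda$.
Give the value $-\Lambda^2$ to the other elements of the inactive blocks and to the new elements of the unused wires, and the value $0$ to all elements that are left.

A vertex of an inactive block or of an unused wire contains at most one element of $v$ and at least one element of value $-\Lambda^2$.
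Up to terms bounded independently of $\Lambda$, we have $u\le0$ on the other connectors and $u\le(d-1)\Lambda$ on $X-\{v\}$.
So all these vertices have positive slack.
By \eqref{eq:output} we have $u(v)=d\Lambda-\gamma T(\tau)=\lambda_c(v)$.
Hence $u$ supports $\lambda_c$ and is tight on the support of $\delta(v,\tau)$.
\end{proof}

\begin{proposition}\label{prop:fixed}
Let $\Omega$ be the number of shuffles of a main block.
In both cases the numbers of facets and of vertices of the secondary polytope have logarithm at least $(1-o(1))\,\#X\,M_0\log\Omega$.
\end{proposition}
\begin{proof}
For each $z\in Z$ choose a flip $\varphi_i(z)$ of value $z$ in the $i$-th storage block.
We will enforce the congruences
\begin{equation}\label{eq:relations}
 \varphi_1(z)\equiv\varphi_2(z),\quad \varphi_2(z)\equiv\varphi_3(z),\quad \varphi_3(z)\equiv\varphi_1(z')+\varphi_2(z''),\quad \varphi\equiv\varphi_1(\lambda(\varphi)),
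\end{equation}
the third one for $z\ne1$ and the last one for all flips $\varphi$ of main blocks.
Their number is $O(n)$ in case (H) and $O(s)$ in case (P), while $\#X$ has order $n^d$ and $rs$, respectively.
Only $o(\#X)$ elements of $X$ meet a given block.
So we can assign to each congruence its own $v\in X$ for which the blocks involved are active.

The flips in one congruence lie in different blocks.
Hence $v$ has two states $\tau,\tau'$ such that $\delta(v,\tau)-\delta(v,\tau')$ is the difference of the two sides.
Both sides have the same value, so $T(\tau)=T(\tau')$.
Fix $c_v$ to be this number.
By Lemma~\ref{lem:state} all congruences \eqref{eq:relations} now hold, whatever the other entries of $c$ are.

Put $\kappa=\varphi_1(1)$.
Induction on $z$ gives $\varphi_i(z)\equiv z\kappa$, and so $\varphi\equiv\lambda(\varphi)\kappa$ for each flip $\varphi$ of a main block.
For an unassigned $v$ let $\tau^0$ be the state that runs through the chains in the order $d,\dots,1$ in every active block; it has $T(\tau^0)=0$.
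Consider the $\Omega^{M_0-d}$ states $\tau$ that agree with $\tau^0$ on the storage blocks.
Shuffles are connected by swaps, so $\delta(v,\tau)\equiv\delta(v,\tau^0)-T(\tau)\kappa$.
The numbers $T(\tau)$ are distinct, since their digits in base $d$ record the order within each box.
Let $\Theta_v$ be the set of these numbers, and apply Lemma~\ref{lem:lower} with $\delta_v=\delta(v,\tau^0)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The number of facets, the number of vertices and the number of all faces of the secondary polytope of $\Delta(d,n)$ are each equal to
\[
 d^{\,(1+o(1))\,n\binom nd}\enspace,
\]
where $o(1)\to0$ as $n\to\infty$, uniformly in $2\le d\le n/2$.
\end{theorem}
\begin{proof}
The hypersimplex lies in the $d$-th dilate of a unimodular simplex, so its normalized volume is at most $d^{n-1}$.
Moreover $\log\binom nd=o(n\log d)$, as one sees by treating $d\le\sqrt n$ and $d>\sqrt n$ separately.
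Lemma~\ref{lem:upper} gives the upper bound.

Every sequence of pairs $(d,n)$ has a subsequence on which $d$ tends to infinity or is constant.
So it suffices to prove the lower bound in these two cases.
The first one is Proposition~\ref{prop:large}.
In the second one we use Proposition~\ref{prop:fixed}, where
\[
 \#X=(1-o(1))\Bigl(\frac{w+1}{w+3d}\Bigr)^{d}\binom nd\qquad\text{and}\qquad\Omega=\frac{(dw)!}{(w!)^d}\enspace.
\]
As $w\to\infty$, we have $\frac{w+1}{w+3d}\to1$ and $\frac{\log\Omega}{d(w+3d)}\to\log d$.
Since $w$ was arbitrary, the claim follows.
\end{proof}

\begin{theorem}\label{thm:product}
The number of facets, the number of vertices and the number of all faces of the secondary polytope of $\Delta_{r-1}\times\Delta_{s-1}$ are each equal to
\[
 \binom{r+s}{r}^{(1+o(1))\,rs}\enspace,
\]
where $o(1)\to0$ as $r\to\infty$, uniformly in $s\ge r$.
\end{theorem}
\begin{proof}
The normalized volume is $\binom{r+s-2}{r-1}$, and $\log(rs)=o(\log\binom{r+s}r)$ because $\binom{r+s}r\ge(1+s/r)^r$.
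So Lemma~\ref{lem:upper} gives the upper bound.

In Proposition~\ref{prop:fixed} we have $\Omega=\binom{w+w'}{w}$ and
\[
 \#X=M_0(M_0-1)(w+1)(w'+1)\ \ge\ (1-o(1))\Bigl(\frac w{w+6}\Bigr)^2rs\enspace.
\]
Let $\psi(x)=(1+x)\log(1+x)-x\log x$, with natural logarithms.
The standard entropy estimate for binomial coefficients reads
\[
 i\,\psi(j/i)-\tfrac12\log(8i)\ \le\ \log\tbinom{i+j}i\ \le\ i\,\psi(j/i)\enspace.
\]
The function $\psi$ is concave and increasing, with $\psi(0)=0$ and $\psi(1)>1$.
Since $w'\ge(w-1)s/r$, we obtain
\[
 M_0\log\Omega\ \ge\ M_0\bigl(w-1-\log(8w)\bigr)\psi(s/r)\ \ge\ (1-o(1))\,\frac{w-1-\log(8w)}{w+6}\,\log\binom{r+s}r\enspace.
\]
Again $w$ was arbitrary.
\end{proof}

\begin{remark}
For $r=s$ Theorem~\ref{thm:product} gives $4^{(1+o(1))r^3}$ facets.
So the facets alone exceed the order $(rs)^{\Theta(rs)}$ that was suggested in \cite{San} for all regular subdivisions.
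For the number of vertices compare \cite{ACGG}; we claim no priority for that part of the theorem.
The assumption $r\to\infty$ cannot be omitted, since for $r=2$ the secondary polytope is a permutohedron with $2^s-2$ facets.
\end{remark}

\section{Coarsest matroid subdivisions}\label{sec:stiefel}
\noindent
The nested multi-splits lie in the Stiefel image.
The coarsest regular subdivisions in this image were computed in \cite{Sch} for small parameters.
We close with their asymptotic number.

\begin{corollary}
The number of coarsest regular subdivisions of $\Delta(d,n)$ in the image of the Stiefel map is
\[
 \binom nd^{(1+o(1))\,d(n-d)}\enspace,
\]
where $o(1)\to0$ as $d\to\infty$, uniformly in $n\ge2d$.
\end{corollary}
\begin{proof}
Fix a vertex $e_I$.
By Proposition~\ref{prop:stiefel}, a regular subdivision of the vertex figure and its extension determine each other.
A function that is affine on the cells of the extension and vanishes at $e_I$ is positively homogeneous about $e_I$.
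Such functions correspond to the functions that are affine on the cells of the vertex figure, and this correspondence preserves convexity.
So the two secondary cones are isomorphic modulo affine functions, and one is a ray exactly if the other is.
Thus each of the $\binom nd$ vertices accounts for as many coarsest regular subdivisions as $\Delta_{d-1}\times\Delta_{n-d-1}$ has.
Now apply Theorem~\ref{thm:product}.
\end{proof}

\begin{example}
For $n=2d$ there are fewer than $2^{n\log_2n}$ nested multi-splits.
The Stiefel image contains $2^{(1/4+o(1))n^3}$ facets, and the number of all facets is $2$ to the power $(1+o(1))\sqrt{2n/\pi}\;2^n\log_2n$.
\end{example}

Our methods do not determine the order of the number of all coarsest matroid subdivisions.

\end{document}
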